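\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dv}{div}

\title{Higher-genus wall-crossing in Landau--Ginzburg theory at weight zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We define Fan--Jarvis--Ruan--Witten invariants with light markings of weight
zero, which may run into the nodes and the heavy markings, and we express them
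in all genera through the ordinary invariants. The formula is a sum over stable
graphs. Its edge term is the polynomial part of an $I$-function attached to a
node, which we compute for Fermat polynomials. The result holds in Chow groups,
for every isolated quasi-homogeneous singularity, for abelian and non-abelian
symmetry groups, and for narrow and broad insertions. At positive weights the
edges disappear, and we recover Zhou's wall-crossing formula.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
This paper extends the all-genus wall-crossing formula of weighted
Fan--Jarvis--Ruan--Witten (FJRW) theory to the end point of the interval of
weights.

Let $W$ be a quasi-homogeneous polynomial on $V=\C^s$ whose only critical point
is the origin. Let $r$ be its degree for coprime positive weights $w_\alpha$,
and put $q=(q_\alpha)=(w_\alpha/r)$. Let $G\subset GL(V)$ be any finite group
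that preserves $W$, commutes with the weight action of $\C^*$, and contains
$J=\exp(2\pi iq)$.

In the weighted version of FJRW theory \cite{FJR}, a curve has heavy markings of
weight $1$ and light markings of weight $\epsilon$. For Fermat $W$,
$G=\langle J\rangle$ and narrow insertions, Zhou \cite{Z1} proved that passing
from $\epsilon=1$ to a small $\epsilon>0$ changes the genus-$g$ potential by an
explicit substitution. The cases $g=0,1$ are due to Ross--Ruan \cite{RR} and
Guo--Ross \cite{GR}. Clader--Janda--Ruan \cite{CJR} gave another proof, which
covers hybrid models. For quasimaps see \cite{CFK,Z2,GZZ}, and for moduli of
colliding orbifold markings see \cite{OW}. In these works the light markings, or
the base points, stay away from the nodes. One that approaches a node is moved
to a new rational component.

At $\epsilon=0$ no such component is created. The moduli space of curves is a
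fibre power of the universal curve over $\overline M_{g,m}$ \cite{Ha}. It is
singular, and the spin bundle must be extended across nodes that carry markings.
We construct the virtual class in this situation and prove a wall-crossing
formula for it. To our knowledge this has not been done before, even for the
Fermat quintic.

\subsection{The statement of the results}
Let $H$ be the FJRW state space of $(W,G)$, including the broad sectors. An
\emph{insertion} is a state or, more generally, a $G$-invariant cycle on
$\coprod_{\gamma\in G}\{v\in V^\gamma:W(v)=0\}$. Let $\bt$ be a formal linear
combination of insertions, and let $\bu_1,\dots,\bu_m$ be polynomials in $\psi$
whose coefficients are insertions. In Section \ref{s:classes} we define
\[
 \langle\bu_1,\dots,\bu_m\,|\,\bt^n\rangle^\epsilon_g,\qquad 0\le\epsilon\le1 .
\]
Without light markings these are the ordinary FJRW invariants
$\langle\cdots\rangle^\infty_g$. Here $\epsilon=0$ means weight exactly zero.
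The ``$0$-FJRW theory'' of \cite{Z1} is the limit $\epsilon\to0+$.

In Section \ref{s:I} we attach an $I$-function to $n\ge1$ markings that meet at
a smooth point, and another to $n\ge1$ markings that meet at a node:
\[
 \mu(b_1,\dots,b_n;z)\in H[z^{\pm1}],\qquad
 \nu(b_1,\dots,b_n;z_1,z_2)\in H^{\otimes2}[z_1^{\pm1},z_2^{\pm1}].
\]
We form the series
\[
 \mu(\bt,z)=\sum_{n\ge1}\frac{\mu(\bt^n;z)}{n!},\quad
 \mu_\bu(\bt,z)=\sum_{n\ge0}\frac{\mu(\bu,\bt^n;z)}{n!},\quad
 \nu(\bt,z_1,z_2)=\sum_{n\ge1}\frac{\nu(\bt^n;z_1,z_2)}{n!}.
\]
A superscript $+$ denotes the polynomial part, in which every exponent of
$z,z_1,z_2$ is non-negative. Put
\[
 \langle\!\langle\cdots\rangle\!\rangle_g
 =\sum_{h\ge0}\frac1{h!}\langle\cdots,\mu^+(\bt,-\psi)^h\rangle_g^\infty .
\]

\begin{theorem}\label{t:main}
Let $(W,G)$ and the insertions be arbitrary.
\begin{enumerate}
\item If $2g-2+m>0$, then
\[
 \sum_{n\ge0}\frac1{n!}\langle\bu_1,\dots,\bu_m\,|\,\bt^n\rangle^0_g
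 =\sum_{\Gamma}\frac{\mathrm{Cont}_\Gamma}{|\mathrm{Aut}\,\Gamma|}.
\]
The sum is over stable graphs of genus $g$ with $m$ legs. To obtain
$\mathrm{Cont}_\Gamma$, place $\mu^+_{\bu_i}(\bt,-\psi)$ on the $i$-th leg,
$\nu^+(\bt,-\psi,-\psi')$ on each edge and
$\langle\!\langle\cdots\rangle\!\rangle_{g(v)}$ at each vertex $v$, and contract.
\item If $\epsilon>0$ and $2g-2+m\ge0$, then
\[
 \sum_{n\ge0}\frac1{n!}\langle\bu_1,\dots,\bu_m\,|\,\bt^n\rangle^\epsilon_g
 =\langle\!\langle\bu_1,\dots,\bu_m\rangle\!\rangle_g,
\]
where the series $\mu(\bt,z)$ is truncated to $n\le1/\epsilon$.
\end{enumerate}
\end{theorem}

For Fermat $W$, $G=\langle J\rangle$, narrow insertions and $\epsilon\to0+$,
part (2) is \cite[Theorem 1]{Z1}. Both parts follow from one identity in the
Chow groups of families of nodal curves, Theorem \ref{t:chow}.

For diagonal $G$, let $\phi_\gamma$ be the origin of $V^\gamma$, and write
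$\phi_b=\phi_{J^b}$. For $a\in\Q_{>0}^s$ with $\exp(2\pi ia)\in G$, put
\[
 \Phi_a(z)=\prod_{\alpha=1}^s\
 \prod_{0<k<a_\alpha,\ k-a_\alpha\in\mathbb Z}(-kz)\cdot\phi_{\exp(2\pi ia)} .
\]

\begin{theorem}\label{t:fermat}
Let $W$ be a Fermat polynomial, $G=\langle J\rangle$ and $\bt=t\phi_2$. Then
\[
 \nu(\bt,z_1,z_2)=r\sum_{c=0}^{r-1}\sum_{i,j\ge0}
 \frac{t^{i+j+1}}{i!\,j!\,z_1^iz_2^j}\cdot
 \frac{\Phi_{(i+1)q+\langle cq\rangle}(z_1)\otimes\Phi_{jq+1-\langle cq\rangle}(z_2)}
 {((i+1)z_1-jz_2)((j+1)z_2-iz_1)} .
\]
Suppose moreover that all $q_\alpha=1/r$. Put
$\mathsf I(z)=\sum_{k\ge1}t^k\Phi_{kq}(z)/(k!z^k)$, $\partial=z\,d/dt$ and
$D=t\partial$. Then, in $H^{\otimes2}$,
\begin{align*}
 \frac{z_1+z_2}{r}\,\nu(\bt,z_1,z_2)={}&\sum_{c=1}^{r-1}
 \big(\partial^c\mathsf I(z_1)\otimes\partial^{r-c}\mathsf I(z_2)-\phi_c\otimes\phi_{r-c}\big)\\
 &-(-r)^{-s}\sum_{c=1}^{s-1}D^c\mathsf I(z_1)\otimes D^{s-c}\mathsf I(z_2).
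\end{align*}
\end{theorem}

Other groups and insertions are treated in Proposition \ref{p:toric}. For the
quintic the edge term is not zero:
\[
 \nu^+(t\phi_2,z_1,z_2)=\frac{t^2}{2\cdot5^4}(z_1^2+z_1z_2+z_2^2)\,\phi_1\otimes\phi_1+O(t^3).
\]
Theorem \ref{t:main}(1) then has the shape of the Feynman sums of
Bershadsky--Cecotti--Ooguri--Vafa \cite{BCOV,CGL}, with the weight-zero
potential in the place of the holomorphic ambiguity. This suggests that the
weight-zero potential is a rational function of $t$. We do not prove that here.

The construction uses the cosection method of
\cite{KL1,CLL,KL2,CKL}, which builds on \cite{PV}, and torsion-free sheaves as
in Jarvis's spin curves \cite{Ja}. As in \cite{Z1}, we compare theories on a
space with a torus action. Our space is the deformation to the normal cone of a
stratum, and we use the injectivity argument of Atiyah--Bott \cite{AB} in place
of a residue formula.

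\subsection{Plan of the paper}
Section \ref{s:classes} constructs the virtual classes. Section \ref{s:I}
defines the $I$-functions. Section \ref{s:wall} proves the wall-crossing
formulas. Section \ref{s:explicit} computes the $I$-functions for diagonal groups.

\subsection{Conventions}
We work over $\C$. Bases of families are separated Deligne--Mumford stacks of
finite type, and Chow groups have rational coefficients. Equivariant classes are
defined on finite-dimensional Borel constructions \cite{EG1}. We replace a torus
by a finite cover whenever an action has to be lifted. Curves may be
disconnected. Odd states obey the usual sign rule, and unstable invariants are
zero. The fractional part $\langle a\rangle$ of a vector is taken entrywise. We
omit the signs and the powers of $|G|$ by which FJRW invariants are usually
normalized.

\section{The weighted FJRW classes}\label{s:classes}
\subsection{Spin structures and lattices}
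Let $\hat G\subset GL(V)$ be generated by $G$ and the weight action. Define
$\chi:\hat G\to\C^*$ by $W(gv)=\chi(g)W(v)$. Its kernel is $G$.

Let $\pi:C\to B$ be a family of nodal curves with arbitrary sections
$y_1,\dots,y_n$, the markings. Nodes and markings are called \emph{special
points}. A \emph{spin structure} is a $\hat G$-torsor on their complement, with
an isomorphism from the line bundle associated with $\chi$ to
$\omega=\omega_\pi$. It gives a vector bundle $\cV$ with fibre $V$ and a
polynomial map $W:\cV\to\omega$.

Let $u$ be a coordinate on a branch at a special point. The form $du/u$ reduces
the torsor to $G$. After the substitution $u=\xi^{|G|}$ the $G$-torsor extends
over $\xi=0$, and a point of its fibre there is called a \emph{framing}. The
same definition applies at $u=\infty$. A framing determines a monodromy
$\gamma\in G$. It identifies the formal meromorphic sections of $\cV$ with the
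space $\Lambda$ of Laurent series
\[
 \sum_{k\in\Q}v_ku^k,\qquad v_k\in V,\quad \gamma v_k=e^{2\pi ik}v_k .
\]
For several branches, $\Lambda$ denotes the direct sum. A subscript restricts
the range of exponents. On $\Lambda_{\ge0}$ the residue of $W$ is $W(v_0)$.
Accordingly we put
\[
 Z^k=\coprod_{\gamma\in G^k}\Big\{(v_h)\in\bigoplus_{h=1}^kV^{\gamma_h}:\sum_hW(v_h)=0\Big\}.
\]
The group $G^k$ acts on $Z^k$ by change of framings.

\begin{definition}
A \emph{lattice} is a coherent extension of $\cV$ to $C$ that is flat over $B$
and has torsion-free fibres. A pair of lattices $E^-\subset E^+$ is
\emph{admissible} if, for every $d$, the polarization of the part of $W$ of
ordinary degree $d$ maps $E^-\otimes(E^+)^{\otimes(d-1)}$ into $\omega$.
\end{definition}

For an admissible pair, $P=\pi_*(E^+/E^-)$ is a vector bundle on $B$. The sum of
the residues of $W$ at the special points is a well-defined function
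$w:P\to\A^1$.

Call a family \emph{heavy} if its markings are distinct smooth points. For a
heavy family let $\cS(C)\to B$ be the stack of twisted spin curves with coarse
curve $C$. It is proper, flat and quasi-finite, and its charts are obtained by
adjoining roots of the smoothing parameters of the nodes \cite{AV,Ol}. Pushing
forward from the twisted curve gives the \emph{standard} admissible pair. At a
marking it is $\Lambda_{>0}\subset\Lambda_{\ge0}$. At a node both lattices
consist of the elements of $\Lambda_{\ge0}$ whose two constant terms match under
the gluing.

\begin{lemma}\label{l:extend}
Let $B$ be reduced, let $B^\circ\subset B$ be open and dense, and fix a spin
structure on $C\to B$.
\begin{enumerate}
\item Let $E$ be flat with torsion-free fibres. A homomorphism from a coherent
sheaf to $E$ that is defined off the special points and is regular over
$B^\circ$ is regular everywhere.
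\item A lattice over $B^\circ$ extends uniquely after a proper birational
modification of $B$. There is a minimal such modification, and its construction
is local at the special points.
\end{enumerate}
\end{lemma}
\begin{proof}
Work \'etale locally on $B$ and near the special points. Choose a relative
effective Cartier divisor $D$, finite over $B$, that contains them and off which
$\cV$ is trivial. In (1), the polar parts lie in $E(ND)/E$, which is finite and
flat over $B$. They vanish over $B^\circ$, hence everywhere.

For (2), multiply the trivialization by a power of an equation of $D$. This
embeds the lattice in $\cO^{\oplus s}$, with a finite flat quotient supported on
a multiple of $D$. Take the closure of the resulting section of the relative
Quot scheme. The kernel of the universal quotient is an extension. By (1) it is
unique, and every modification that carries an extension maps to this closure.
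So the local constructions glue.
\end{proof}

\subsection{The obstruction theory and the cosection}
Fix an admissible pair, and let $Y\to B$ be the cone of sections $\varphi$ of
$E^+$. The map $Y\to P$ has a relative perfect obstruction theory with tangent
complex $R\pi_*E^-$. The homomorphism $dW(\varphi):E^-\to\omega$ induces a
cosection $\sigma:R^1\pi_*E^-\to\cO_Y$. By Serre duality, $\sigma$ vanishes at
$\varphi$ exactly when $dW(\varphi)=0$. Since $E^+$ has torsion-free fibres,
this means $\varphi=0$.

Locally on $B$, choose a sum $D$ of sections, disjoint from the special points,
with $R^1\pi_*E^-(D)=0$. Then $Y$ is the zero locus of the polar part map
\[
 p:\mathcal A=\pi_*E^+(D)\longrightarrow\mathcal F=\pi_*(E^+(D)/E^+),
\]
and $\mathcal A\to P$ is surjective. Use formal coordinates and trivializations
along $D$ to split $\varphi\in\mathcal A$ into a regular part $\varphi_+$ and a
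polar part $\varphi_-$. The formula
\[
 \tilde\sigma_\varphi(v)=\Res_D\int_0^1dW(\varphi_++x\varphi_-)(v)\,dx,
 \qquad v\in\mathcal F,
\]
extends $\sigma$, up to sign, to $\mathcal A$. The residue theorem gives
\begin{equation}\label{e:res}
 \tilde\sigma\circ p=-w .
\end{equation}
Hence for every $T\to w^{-1}(0)$ the normal cone of $Y\times_PT\to T$ lies in
$\{\sigma=0\}$. Specialization to this cone, followed by the localized Gysin map
of \cite{KL1}, defines
\[
 c_W:A_*(T)\longrightarrow A_*(T\times_PB),
\]
where $B\subset P$ is the zero section.

\begin{lemma}\label{l:cW}
The operator $c_W$ has the following properties.
\begin{enumerate}
\item It commutes with proper push-forward, flat pull-back and refined Gysin
maps. It is multiplicative for disjoint unions of curves.
\item It is unchanged if $E^+$ is enlarged admissibly and the cycle is pushed
forward, or if $E^-$ is shrunk and the cycle is pulled back.
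\item Let $f:\tilde C\to C$ identify the spin curves over a fibrewise dense open
subset of $C$. If $Rf_*\tilde E^\pm=E^\pm$, the two pairs give the same operator.
\item For any $T\to P$ and $\alpha\in A_*(T)$ we have $c_W(\dv(w)\cdot\alpha)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Specialization has the compatibilities in (1) \cite{Ma}, and the rational
equivalences involved lie over the normal cones. The localized Gysin map is
bivariant \cite[Theorem 1.1]{KO}, \cite[\S2]{KP}. For multiplicativity, blow up
so that each nonzero cosection has an invertible image, and apply the splitting
principle of \cite[\S2.4]{KO}.

In (2) and (3) the two sides have the same space $Y\times_PT$. With a common
choice of $D$ they also have the same presentation
$(\mathcal A\times_PT,\mathcal F,p,\tilde\sigma)$.

For (4), let $\lambda$ be the parameter of the deformation to the normal cone
$\mathfrak c$ of $Y\times_PT\to T$, with $\alpha=[T]$. By \eqref{e:res} the
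function $w/\lambda$ is regular on the deformation space and restricts to
$\pm\sigma$ on $\mathfrak c$. Intersections with divisors commute, so
$\dv(w)\cdot\alpha$ specializes to $\dv(\sigma)\cdot[\mathfrak c]$. In the
obstruction bundle stack $\mathfrak E$, the class $[\mathfrak c]$ is a sum of
classes $[\mathfrak E|_{Y'}]$ with $Y'$ integral. If $\sigma|_{Y'}=0$, the
contribution of $Y'$ is zero. Otherwise blow up $Y'$ so that $\sigma$ has image
$\cO(-D')$. Then $\dv(\sigma)=[\ker\sigma]+[\mathfrak E|_{D'}]$, and the
localized Gysin map sends this to $-[D']+[D']=0$.
\end{proof}

\subsection{The heavy classes and the state space}
Let $C\to B$ be a heavy family with $k$ markings, and let $a\in A_*(Z^k)$ be
$G^k$-invariant. For the standard pair, $w^{-1}(0)$ is a bundle over $\cS(C)$
whose fibres are sectors of $Z^k$. Given a cycle on $B$, pull it back to
$\cS(C)$, take its fibrewise product with $a$, apply $c_W$, and push forward to
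$B$. This operator on $A_*(B)$ commutes with push-forward and pull-back. We
denote its value on $[B]$ by $\Omega_B(a)$.

All cycles may depend on a parameter in a smooth proper stack. We carry this
factor through every construction, suppress it from the notation, and pair with
a cohomology class on it at the end.

The state space is
\[
 H=\Big(\bigoplus_{\gamma\in G}H^*(V^\gamma,\{\mathrm{Re}\,W<0\};\Q)\Big)^G .
\]
A Borel--Moore class on $Z^k$ is a class on the ambient vector spaces relative
to the complement of $Z^k$. By restriction and the Thom--Sebastiani isomorphism,
an invariant one gives an element of $H^{\otimes k}$, compatibly with products.
In this way $a$, paired with a class on its parameter space, has a class in
$H^{\otimes k}$.

The weighted blow-up $\tilde Z$ of the origins of $Z^k$ is the line bundle
$\cO(-1)$ over a union $Q$ of smooth weighted projective hypersurfaces. In a
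sector with all $V^{\gamma_h}=0$, we take $\tilde Z=Q$ to be a point. The
correspondence $\tilde Z$ identifies the invariant primitive cohomology of $Q$
with $H^{\otimes k}$; see \cite[\S2.1]{CKL}. To insert a \emph{state} means to
insert this cycle for $k=1$, with parameter space $[Q/G]$, and to pair with the
corresponding primitive class.

\begin{lemma}\label{l:state}
The homology class of $\Omega_B(a)$ depends only on the class of $a$ in
$H^{\otimes k}$.
\end{lemma}
\begin{proof}
Work in one sector, whose ambient space has dimension $N$. The case $N=0$ is
clear. For $N\ge1$ the fundamental class of the hypersurface contributes zero by
Lemma \ref{l:cW}(4). This settles $N=1$. For $N\ge2$ the origin is rationally
equivalent to zero, since it lies on an orbit closure. So $a$ is the composite
of $\tilde Z$ with a correspondence to $Q$. By Lemma \ref{l:cW}(1), the result
depends only on the induced class in $H^*(Q)$. The class $1$ gives the
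fundamental class. A multiple of $c_1(\cO(1))$ gives a cycle over the origin.
Both contribute zero, and only the primitive part remains.
\end{proof}

The integrals of these classes against $\psi$-classes on $\overline M_{g,k}$ are
the invariants $\langle\cdots\rangle^\infty_g$. For diagonal $G$ this is the
construction of \cite{CKL}. It agrees with \cite{KL2}, and in the narrow sectors
with \cite{CLL,FJR}.

\subsection{Light markings}\label{s:light}
The markings that lie at one point of a fibre form a \emph{cluster}, which is
\emph{smooth} or \emph{nodal}. For a cluster indexed by a nonempty set $I$ we use
one of two \emph{standard families}.
\begin{itemize}
\item Smooth: the base is $X=\{(u_j)\in\A^I:u_{j_0}=0\}$ for some $j_0\in I$.
The curve is $\mathbb P^1$, marked at the points $u_j$. The torus $\T=\C^*$
scales $u$.
\item Nodal: the base $X\subset\A^{2I}$ consists of the $(u_j,u_j')$ for which
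$\eta=u_ju_j'$ does not depend on $j$. The curve is the projective conic
$uu'=\eta$, marked at these points. The torus $\T=(\C^*)^2$ scales $u$ and $u'$.
\end{itemize}

\begin{definition}
A family over $S$ is \emph{good} if, analytically near each point, $S$ has a
chart $U\times\prod_cX_c$ of the following kind. The factor $U$ is smooth, and
$c$ runs over the clusters of the fibre. The germ of the marked curve at $c$ is
pulled back from the standard family over $X_c$. The smoothing parameters of the
unmarked nodes are pulled back from $U$.
\end{definition}

The standard families are good. So are the universal families over Hassett's
spaces and over the fibre powers of the universal curve of $\overline M_{g,m}$.

Let $S$ be good, and let $S^\circ$ be the dense open part where the family is
heavy. Let $b_1,\dots,b_n$ be $G$-invariant cycles on $Z^1$. Their fibrewise
product is a cycle $K^\circ$ in $w^{-1}(0)$ over $\cS^\circ=\cS(C|_{S^\circ})$.

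A \emph{model} is a reduced stack $B$, proper over $S$, with a spin structure and
lattices $E^\pm$. On a dense open subset these must be pulled back from
$\cS^\circ$ by a dominant, generically finite map. The pair is admissible by
Lemma \ref{l:extend}(1). Pull $K^\circ$ back, divide by the degree over each
component of $\cS^\circ_{\rm red}$, and let $K$ be the closure in $P$. Then
$w|_K=0$. We define
\[
 \Omega_S(b_1,\dots,b_n)=(B\to S)_*\,c_W(K)\in A_*(S).
\]
We also allow $b_j$ to be a polynomial in $\psi$, which acts by
$c_1(y_j^*\omega)$.

Any two models are dominated by a normal one on which their spin structures are
generically isomorphic. The isomorphism is a section of a finite \'etale cover of
a normal stack, so it extends. The lattices then agree by Lemma \ref{l:extend}.
Thus $\Omega_S$ does not depend on the model.

There is a \emph{canonical model}. Let $\hat S$ be the closure of $S^\circ$ in the
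stack of $n$-pointed stable maps to the fibres of $C\to S$, where $S^\circ$
parametrizes the identity maps. The source $\hat C$ is a heavy family, and
$\hat C\to C$ is an isomorphism away from the markings. Apply Lemma
\ref{l:extend}(2) over $\cS(\hat C)_{\rm red}$ to both lattices.

\begin{lemma}\label{l:pull}
The class $\Omega_S$ commutes with smooth pull-back. It also commutes with
restriction to a divisor that locally has the form $U'\times\prod X_c$ with
$U'\subset U$ smooth.
\end{lemma}
\begin{proof}
Over a chart $U\times X$ we have $\hat S=U\times\hat X$. So $\cS(\hat C)$ has
charts $U^\dagger\times\hat X^\dagger$, where $U^\dagger\to U$ is finite and flat
and adjoins roots for the unmarked nodes. We may take $U^\dagger$ contractible.
Spin structures are locally constant objects, so over the clusters the spin
structure is pulled back from $\hat X^\dagger$. The construction in Lemma
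\ref{l:extend} is local and is valid analytically. Hence on the canonical model
we locally have $K=[U^\dagger]\times K_1$, with $K_1$ independent of $U$. This
cycle commutes with both kinds of pull-back. Now use Lemma \ref{l:cW}(1).
\end{proof}

We define $\langle\bu_1,\dots,\bu_m|\bt^n\rangle^\epsilon_g$ as the integral of
$\Omega_S(\bu_1,\dots,\bu_m,\bt,\dots,\bt)$. Here $S$ is Hassett's space with
weights $(1^m,\epsilon^n)$ if $\epsilon>0$. If $\epsilon=0$, it is the $n$-th
fibre power of the universal curve over $\overline M_{g,m}$.

\begin{remark}\label{r:zhou}
If every $b_j$ is an origin, then $K$ is the zero section and only $E^-$ matters.
In the setting of \cite{Z1}, Zhou's bundle
$\bigoplus_\alpha L^{w_\alpha}(D_\alpha)$, pushed to the coarse curve, extends
$E^-$ over his moduli space. So $\Omega_S$ is the push-forward of his virtual
class to Hassett's space.
\end{remark}

\section{The $I$-functions}\label{s:I}
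\subsection{The definition}
Consider a standard family over $X$, and let $A$ be the linear span of $X$. The
central fibre has $k=1$ or $k=2$ branches at the origin. Let $z_h$ be the
equivariant Chern class of the tangent line of the $h$-th branch. The Euler
class $e(A)$ is a monomial in the $z_h$.

The curve has $k$ points at infinity. We allow monodromy there, and we frame the
spin structure there by means of $du/u$ and $du'/u'$. Over the locus of smooth
curves with distinct markings, the framed spin structures form a finite \'etale
cover. The group $\T\times G^k$ acts on it. Let $R\to X$ be an equivariant
birational model of this cover, for instance the canonical model with framings
added. Let $K$ be the cycle defined by the insertions $b_j$. The points at
infinity carry no insertion and do not contribute to $P$.

The reduced fibre $R_0$ over $0\in X$ is proper. Over $R_0$ each branch is an
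affine line whose only special point is the origin. The framings therefore
identify $E^\pm$ with families of lattices in a constant space $\Lambda$, one for
each $\gamma\in G^k$. A monomial of exponent $a$ on the $h$-th branch spans a
line with Chern class $-az_h$. For $N'\gg N\gg0$ we have
\[
 \Lambda_{>N'}\subset E^-\subset E^+\subset\Lambda_{\ge-N},
\]
and the outer pair is admissible.

Apply to $K$ the refined Gysin map $0^!$ of the origin of $A$. Pull the result
back to $E^+/\Lambda_{>N'}$, and push it forward along the proper map to the
vector space $\Lambda_{[-N,N']}$. This gives an equivariant class $\kappa$ on the
locus $w=0$ of that space. Let $\iota$ be the inclusion of $\Lambda_0$. We define
\begin{equation}\label{e:I}
 I(z)=\frac{\iota^!\kappa}{e(A)\,e(\Lambda_{[-N,0)})}
 \in A_*(Z^k)^{G^k}[z_1^{\pm1},\dots,z_k^{\pm1}].
\end{equation}
We write $\mu$ for $I$ in the smooth case and $\nu$ in the nodal case. A factor
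$\psi$ in an insertion is replaced by $-z$ in $\mu$ and by $0$ in $\nu$. These
are the values of $c_1(y_j^*\omega)$ on the two standard families.

The class \eqref{e:I} is independent of $N$ and $N'$. It is independent of $R$,
because Gysin maps commute with proper push-forward. A change of $j_0$ is a
translation, which respects framings and is the identity over $0$. So $\mu$ and
$\nu$ are symmetric in the insertions, and $\nu$ is symmetric in the two
branches. For one marking, $\mu(b;z)=b$.

\subsection{The contribution of a collection of clusters}\label{s:M}
Let $C'\to\Delta$ be a heavy family over a smooth base. Suppose that its markings
are divided into singletons and ordered pairs, indexed by $c$. Choose a smooth
standard family for each singleton and a nodal one for each pair. Attach them to
$C'$ at their points at infinity. We get a good family over
\[
 M=\Delta\times X,\qquad X=\prod_cX_c,
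\]
which is equivariant for $\T=\prod_c\T_c$. Let $i:\Delta\to M$ be the vertex, let
$A=\prod_cA_c$, and put $\loc=0^!/e(A)$. This map takes $A^\T_*(M)$ to Laurent
polynomials over $A_*(\Delta)$, and $\loc\circ\,i_*$ is the identity.

\begin{proposition}\label{p:local}
Let $I_c$ be the $I$-function of the insertions in the cluster $c$. Then
\[
 \loc\Omega_M(b_1,\dots,b_n)=\Omega_\Delta\Big(\prod_cI_c(z)\Big).
\]
\end{proposition}
\begin{proof}
Let $\cS^{\rm fr}\to\cS(C')$ be the finite cover that chooses a point of the
$G$-torsor over each marking. Give it its fundamental cycle divided by its
degree. Consider the part of $\cS^{\rm fr}\times\prod_cR_c$ where the monodromies
agree. Gluing along the framings maps it generically finitely to the spin stack
of $M^\circ$.

This map takes the product cycle to the fundamental cycle. Indeed, by flatness
the multiplicities may be counted on a smoothing of the attaching nodes. There
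van Kampen's theorem applies: the extensions of a framed spin structure on $C'$
correspond bijectively to the framed spin structures on the standard curves with
the same monodromies. So we have an equivariant model for $M$, and its cycle is
the product of the cycle of $\cS^{\rm fr}$ with the cycles $K_c$.

We now change each factor without changing its image under $c_W$. The
push-forward of $0^!K_c$ is $e(A_c)K_c$, so we may replace $K_c$ by
$0^!K_c/e(A_c)$. By Lemma \ref{l:cW}(2) we may then pass to the pair
$\Lambda_{>N'}\subset\Lambda_{\ge-N}$. The curve and the lattices are now
constant along $R_0$. Pushing forward along $R_0$ gives $\kappa/e(A_c)$. The
self-intersection formula gives
\[
 \frac{\kappa}{e(A_c)}=\frac{\iota_*I_c}{e(\Lambda_{(0,N']})}.
\]
The right side is the class of $I_c\times\Lambda_{(0,N']}$. By Lemma
\ref{l:cW}(2) again, we may replace it by the cycle $I_c$ for the pair
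$\Lambda_{>0}\subset\Lambda_{\ge0}$.

At a nodal cluster this pair is pushed forward from the normalization, so by
Lemma \ref{l:cW}(3) we may separate the two branches. We are left with $C'$ and
one rational tail at each marking $h$, marked at $u=0$. On this tail the lattice
$\Lambda_{\ge0}$ has sections $V^{\gamma_h}$ and no $H^1$, and the lattice
$\Lambda_{>0}$ has no cohomology. Contracting the tails therefore gives the
standard pair on $C'$, and Lemma \ref{l:cW}(3) finishes the proof.
\end{proof}

\section{The wall-crossing formulas}\label{s:wall}
\subsection{The Chow version}
A \emph{type} $\tau$ is a partition of $\{1,\dots,n\}$ into clusters, each
declared smooth or nodal. Let $e(\tau)$ be the number of nodal clusters. In a
good family, the fibres of type $\tau$ form a smooth locally closed substack
$\Delta_\tau\subset S$. Let $\tilde\Delta_\tau$ be its cover of degree
$2^{e(\tau)}$ that orders the branches at the nodal clusters.

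Over $\tilde\Delta_\tau$, normalize the marked nodes and put one marking on each
branch of each cluster. This gives a heavy family with a map to $C$. Let $S_\tau$
be the closure of $\tilde\Delta_\tau$ in the stack of pointed stable maps to the
fibres of $C\to S$. The projection $\beta_\tau:S_\tau\to S$ is proper, and the
sources form a heavy family over $S_\tau$. Using the cotangent lines of this
family, put
\[
 \Omega_S^\tau=2^{-e(\tau)}\,\beta_{\tau*}\,
 \Omega_{S_\tau}\Big(\prod_{c\in\tau}I_c^+(z)\big|_{z_h=-\psi_h}\Big).
\]
Locally $S_\tau$ has $U$ as a factor, so Lemma \ref{l:pull} also holds for
$\Omega_S^\tau$.

\begin{theorem}\label{t:chow}
For every good family and all insertions,
\[
 \Omega_S(b_1,\dots,b_n)=\sum_\tau\Omega_S^\tau\qquad\text{in }A_*(S).
\]
\end{theorem}

No stability is assumed here. In the setting of \cite{Z1}, the identity is the
push-forward to Hassett's space of Zhou's Chow formula for all the light markings.

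Write $\delta_S$ for the difference of the two sides. We first study it on the
family over $M=\Delta\times X$ of Section \ref{s:M}.

\begin{lemma}\label{l:poly}
The polynomial part of $\loc\delta_M$ is zero.
\end{lemma}
\begin{proof}
Let $\tau$ be the type of the vertex. For the term $\Omega_M^\tau$, the source
curve is $C'$ with a marked rational tail at each $h$, and $\psi_h=-z_h$.
Contracting the tails as above gives
$\loc\Omega_M^\tau=\Omega_\Delta(\prod_cI_c^+(z))$. By Proposition \ref{p:local}
this is the polynomial part of $\loc\Omega_M$. It remains to show that
$\loc\Omega_M^{\tau'}$ has no polynomial part when $\tau'\ne\tau$.

The stack $M_{\tau'}$ is a union of products $\Delta\times\hat X$, where $\hat X$
is an irreducible $\T$-variety whose image in $X$ is not the origin. Fix one, and
choose a factor $\T_h=\C^*$ of $\T$ that acts nontrivially on this image.

Consider a $\T_h$-fixed point of $\hat X$. The group $\T_h$ moves only one
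component of the source curve, namely the line over the $h$-th branch, because
the contracted components are stable. The special points of this line are
$\infty$, which is a node, and $0$. Suppose that $0$ were a marking. Then on the
nearby curves this line would carry no other marking. All coordinates of weight
$z_h$ would vanish on $\hat X$, contrary to the choice of $h$. So the line is an
unmarked bridge between two nodes.

The only sections of the standard lattices on the bridge are the constants, and
there is no $H^1$. By Lemma \ref{l:cW}(3) we may contract it. After that $\T_h$
acts trivially on the curve. Being connected, it also acts trivially on the spin
structure, and hence on the lattices. Thus on the fixed locus the heavy operator
and all the $\psi$-classes are independent of $z_h$.

Take a Borel construction for the other factors of $\T$. The fixed locus of
$\T_h$ has smaller dimension than $\hat X$, so the localization theorem
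\cite{EG2} gives
\[
 [\hat X]=\sum_{d\ge1}z_h^{-d}\alpha_d,
\]
where the $\alpha_d$ are supported on the fixed locus and are independent of
$z_h$. Let $a$ be the exponent of $z_h$ in $e(A)$. On classes supported over
$X^{\T_h}$, the map $0^!$ is $z_h^a$ times an operator independent of $z_h$. So
$0^!$ of our term has degree less than $a$ in $z_h$. Its image under $\loc$
therefore contains only negative powers of $z_h$.
\end{proof}

\subsection{The master space}
Let $S$ be good, and suppose that $\Delta=\Delta_\tau$ is closed. Let $\cD\to\A^1$
be the deformation of $S$ to the normal cone $N$ of $\Delta$, with parameter
$\lambda$. The group $\C^*$ acts on $\cD$ and scales $N$, and
$(\cD\setminus N)/\C^*=S$. Each $X_c$ is a cone. So over a chart $U\times X$ we
have $\cD=U\times X\times\A^1$, and the map to $S$ multiplies the point of $X$ by
$\lambda$.

Pull the curve back to $\cD$, and blow up the points of the clusters over $N$.
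At a smooth cluster we blow up the ideal $(u,\lambda)$, and the exceptional curve
is a line with coordinate $u/\lambda$. At a nodal cluster the curve is
$uu'=\lambda^2\eta$ and we blow up $(u,u',\lambda)$. The exceptional curve is then
the conic $(u/\lambda)(u'/\lambda)=\eta$. In both cases the markings lift to those
of the standard family, and the new nodes have smoothing parameter $\lambda$. We
obtain an equivariant good family over $\cD$, with smooth factor $U\times\A^1$. It
has the following properties.
\begin{enumerate}
\item[(a)] Every type that occurs over $\cD$ occurs over $S$. The stratum of type
$\tau$ is $\Delta\times\A^1$.
\item[(b)] The pull-back $\tilde N$ of $N$ to $\tilde\Delta_\tau$ is the bundle with
fibre $X$ associated with the tangent lines of the branches. Hence
$[\tilde N/\T]=\tilde\Delta_\tau\times[X/\T]$, and the family over it is that of
Section \ref{s:M}. The group $\C^*$ acts through the diagonal of $\T$.
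\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:chow}]
We use induction on the number of types that occur, for all good families at
once. There is nothing to prove for the empty family. Borel constructions do not
introduce new types, so the induction hypothesis also holds equivariantly. Choose
$\tau$ such that $\Delta=\Delta_\tau$ is nonempty and closed.

First take $M=\tilde\Delta_\tau\times X$. By induction $\delta_M$ vanishes off the
vertex. It is therefore pushed forward from the vertex, and $\loc\delta_M$ is a
polynomial whose push-forward is $\delta_M$. Lemma \ref{l:poly} now gives
$\delta_M=0$. By (b) and Lemma \ref{l:pull}, $\delta_N=0$ in $A_*^{\C^*}(N)$.

By (a) and induction, $\delta_\cD$ vanishes off $\Delta\times\A^1$. So it is the
push-forward of a class $\alpha\in A_*^{\C^*}(\Delta\times\A^1)$. Restriction to
$\lambda=0$ identifies this group with $A_*(\Delta)[z]$. By Lemma \ref{l:pull},
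the image of $\alpha|_{\lambda=0}$ in $A^{\C^*}_*(N)$ is $\delta_N=0$.

The push-forward $A_*(\Delta)[z]\to A_*^{\C^*}(N)$ is injective. Indeed, $N$ lies in
a vector bundle over $\Delta$ whose equivariant Euler class is monic in $z$. Hence
$\alpha=0$ and $\delta_\cD=0$. Restricting to $\cD\setminus N$ gives $\delta_S=0$.
\end{proof}

\subsection{The invariants and potentials}
\begin{proof}[Proof of Theorem \ref{t:main}]
We integrate Theorem \ref{t:chow}. By Lemma \ref{l:state}, each $I_c^+$ may be
replaced by its class in $H$ or $H^{\otimes2}$.

For (1), let $S$ be the fibre power of the universal curve. A cluster is of one of
three kinds: it contains exactly one heavy marking, or it is nodal, or it consists
of light markings at a smooth point. A component of $\tilde\Delta_\tau$ is given by
a stable graph $\Gamma$ with $m$ legs, whose edges are oriented and labelled by the
nodal clusters, together with a distribution of the clusters of the third kind
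among the vertices.

Suppose that the vertex $v$ has valence $n(v)$ and receives $h(v)$ such clusters.
Forgetting these $h(v)$ points and gluing defines a birational morphism from
$\prod_v\overline M_{g(v),n(v)+h(v)}$ to the corresponding component of $S_\tau$. It
identifies the source curves. By Lemma \ref{l:cW}(1), the integral is the
contraction of the invariants of the vertices.

Now divide by $n!$ and sum over $n$ and $\tau$. By the exponential formula, the
three kinds of clusters give $\mu^+_{\bu_i}$ on the legs, $\nu^+$ on the edges, and
the insertions $\mu^+$ with the factors $1/h(v)!$. A graph with $e$ labelled and
oriented edges has the factor $1/(2^ee!)$. Forgetting the labels and orientations
turns this into $1/|\mathrm{Aut}\,\Gamma|$.

For (2), there are no nodal clusters, and each heavy marking is a cluster by
itself. The other clusters have size at most $1/\epsilon$. If there are $h$ of them,
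the reduction morphism maps $\overline M_{g,m+h}$ birationally to $S_\tau$. The same
summation gives the formula.
\end{proof}

\section{The $I$-functions of diagonal groups}\label{s:explicit}
\subsection{The toric formula}
Let $G$ be diagonal, and insert the origins $\phi_{\gamma_1},\dots,\phi_{\gamma_n}$.
Write $\gamma_j=\exp(2\pi i(q+\rho_j))$ with $q+\rho_j\in(0,1]^s$. We assume
$\rho_j\ge0$, which is automatic for Fermat $W$, and we put $\rho=\sum_j\rho_j$.

As in Remark \ref{r:zhou}, it suffices to extend $E^-$. Suppose that at an isolated
fixed point of $R$ this lattice is generated, on the $h$-th branch, by monomials
with positive exponents $a^{(h)}_\alpha$. By \eqref{e:I}, the point contributes its
equivariant multiplicity times
\begin{equation}\label{e:point}
 e(\Lambda_{>0}/E^-)\cdot[0]=\bigotimes_h\Phi_{a^{(h)}}(z_h).
\end{equation}

For a smooth cluster we may take $R=X$, with $E^-$ generated by the sections
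$\prod_j(u-u_j)^{\rho_{j\alpha}}(du)^{q_\alpha}$. Hence
\[
 \mu(\phi_{\gamma_1},\dots,\phi_{\gamma_n};z)=z^{1-n}\,\Phi_{q+\rho}(z).
\]
This is the function of \cite{Z1}, up to the sign that is absorbed there by the
normalization of the virtual class.

For a nodal cluster, $X$ is the toric variety of the cone over the cube $[0,1]^n$.
The coordinates of the cube are $x_j=\mathrm{ord}(u_j)/\mathrm{ord}(\eta)$. For an
$n$-dimensional rational polytope $Q$ in the cube, put
\[
 m(Q)=\int_{\{\xi\,:\ \xi_0+\sum_j\xi_jx_j\ge0\text{ on }Q\}}
 e^{-\sum_{j=0}^n\xi_j\zeta_j}\,d\xi .
\]
This is a rational function of $\zeta$, the equivariant multiplicity of the affine
toric variety of $Q$ \cite[\S5]{Br}. We evaluate it at $\zeta_0=z_1+z_2$ and
$\zeta_1=\dots=\zeta_n=z_1$.

\begin{proposition}\label{p:toric}
Assume that every entry of $\rho$ is positive. For $\beta\in\Q^s$ let
\[
 Q_\beta=\Big\{x\in[0,1]^n:\ \beta+\sum_jx_j\rho_j\in[0,1]^s\Big\}.
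\]
Then
\[
 \nu(\phi_{\gamma_1},\dots,\phi_{\gamma_n};z_1,z_2)
 =|G|\sum_\beta m(Q_\beta)\,\Phi_{\beta+\rho}(z_1)\otimes\Phi_{1-\beta}(z_2).
\]
The sum is over the finitely many $\beta$ with $\exp(2\pi i\beta)\in G$ and
$\dim Q_\beta=n$.
\end{proposition}
\begin{proof}
A spin structure on a smooth conic, with the given monodromies at the markings, is
determined by its monodromy $\exp(2\pi i\beta)\in G$ around $u=0$. It has $|G|$
automorphisms and $|G|^2$ framings. So each class of $\beta$ modulo $\mathbb Z^s$
gives a cover of $X$ of degree $|G|$. The polytopes $Q_\beta$ in this class
subdivide the cube. Let $R$ be the normalization of the corresponding toric
modification of $X$ in this cover.

Over the chart of $Q_\beta$ consider, for each $\alpha$, the sections
\begin{align*}
 v&=u^{\beta_\alpha}\prod_j(u-u_j)^{\rho_{j\alpha}}\,(du/u)^{q_\alpha},\\
 v'&=(u')^{1-\beta_\alpha-\rho_\alpha}\prod_j(u'-u'_j)^{\rho_{j\alpha}}\,(du'/u')^{q_\alpha}.
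\end{align*}
Away from the markings, they generate the $\alpha$-th summand of $\cV$ where
$u\ne0$ and where $u'\ne0$, respectively. They satisfy $u'v=fv'$ and
$uv'=(\eta/f)v$, where $f$ is a root of unity times
$\eta^{\beta_\alpha}\prod_ju_j^{\rho_{j\alpha}}$.

The inequalities defining $Q_\beta$ say that $f$ and $\eta/f$ are regular on the
chart. The two relations form a matrix factorization of $uu'-\eta$. So $v$ and $v'$
generate a flat sheaf with torsion-free fibres, and the sum of these sheaves
extends $E^-$. At the toric fixed point both $f$ and $\eta/f$ vanish. There the
lattice splits, with exponents $\beta+\rho$ and $1-\beta$.

Since $\rho_\alpha>0$, no equation of a facet of $Q_\beta$ vanishes identically at
our value of $\zeta$. Thus the $\T$-fixed points are the toric ones, and their
multiplicities are the $m(Q_\beta)$. Now apply \eqref{e:point}.
\end{proof}

\subsection{The Fermat case}
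\begin{proof}[Proof of Theorem \ref{t:fermat}]
Here every $\rho_l$ equals $q$, and every $1/q_\alpha$ is an integer. So each
$Q_\beta$ is a union of slabs $j\le\sum_lx_l\le j+1$, and $m$ is additive under this
subdivision. The $j$-th slab lies in $Q_\beta$ exactly when
$\beta=\langle cq\rangle-jq$ for some $0\le c<r$. Put $i=n-1-j$. The exponents in
Proposition \ref{p:toric} are then $(i+1)q+\langle cq\rangle$ and
$jq+1-\langle cq\rangle$.

The dual cone of the slab is spanned by the monomials $u_l$, $u'_l$ and
\[
 f=\eta^{-j}\prod_lu_l,\qquad f'=\eta^{-i}\prod_lu_l'=\eta/f .
\]
Let $e_k$ be the elementary symmetric functions, and consider the map
\[
 \big(e_1(u),\dots,e_i(u),\ e_1(u'),\dots,e_j(u'),\ f,\ f'\big)
\]
from the toric chart to $\A^{n+1}$. Its target is a chart of the relative Hilbert
scheme of the node; compare \cite{Ra}. We have $e_{n-k}(u)=f\eta^{j-k}e_k(u')$ for
$k\le j$, and symmetrically for $u'$. So the map is finite of degree $n!$. Reading
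off the weights of the coordinates, the multiplicity of the slab is
\[
 \frac{n!}{i!\,z_1^i\;j!\,z_2^j\;((i+1)z_1-jz_2)((j+1)z_2-iz_1)} .
\]
This proves the first formula.

The last two factors of the denominator add up to $z_1+z_2$. Multiply the first
formula by $(z_1+z_2)/r$, expand in partial fractions, and collect the terms with
denominator $iz_1-jz_2$. Suppose that all $q_\alpha=1/r$. For $1\le c<r$ and
$(i,j)\ne(0,0)$ the denominator cancels and leaves
\[
 \frac{t^{i+j}}{i!\,j!\,z_1^iz_2^j}\,\Phi_{(i+c)q}(z_1)\otimes\Phi_{(j+r-c)q}(z_2).
\]
These terms give the first sum of the second formula. For $c=0$ and $i,j\ge1$, put
$x=iz_1$ and $y=jz_2$. We obtain
\[
 \frac{t^{i+j}}{i!\,j!\,z_1^iz_2^j}\,\Phi_{iq}(z_1)\otimes\Phi_{jq}(z_2)\cdot
 \frac{x(-y/r)^s-y(-x/r)^s}{x-y}.
\]
The last factor equals $-(-r)^{-s}\sum_{k=1}^{s-1}x^ky^{s-k}$, which gives the second
sum. The terms with $c=0$ and $ij=0$ contain $\phi_r$, which is zero in $H$.
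\end{proof}

\end{document}
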